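\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\pa}{\partial}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The inverse problem of option pricing]{The Inverse Problem of Option Pricing: non-uniqueness, existence, and short time estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

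\begin{abstract}
We study the recovery of the coefficient $a$ of the parabolic operator $\pa_t-a(x)(\pa_x^2-\pa_x)$ from its Green's function $\cG_T(0,\cdot)$ at one time and one source point. This is the problem of calibrating a time independent local volatility to the option prices of one maturity. We show that uniqueness fails: arbitrarily many smooth, bounded, uniformly positive coefficients can give exactly the same prices at all strikes. We also characterize the functions that occur as $\cG_T(0,\cdot)$, and we prove that uniqueness does hold, on bounded sets of coefficients, when $T$ is small. The proofs use Dyson series for finite chains, the Leray-Schauder degree, and estimates for the Green's function that are uniform on the whole line.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We answer the uniqueness question for the inverse problem of option pricing, and we determine for which data this problem can be solved. The operators that we consider are
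\begin{equation}\label{eq.L}
 Lu(x):=a(x)\big(\pa_x^2u(x)-\pa_xu(x)\big),\qquad x\in\RR,
\end{equation}
where $a$ \emph{does not depend on time}. We denote by $\bA$ the set of smooth real functions $a$ that are bounded with all their derivatives and satisfy $\inf a>0$. For $a\in\bA$, the solution of $\pa_tu=Lu$, $u(0)=u_0$, is given by a Green's function:
\[
 e^{tL}u_0(x)=\int_\RR\cG^a_t(x,y)u_0(y)\,dy .
\]

The operator $L$ generates the logarithm of the price in the local volatility model $dS=\sigma(S)S\,dW$, where $a(x)=\sigma(e^x)^2/2$. Interest rates are zero and $S_0=1$. A call option with maturity $T$ and strike $k$ has the price $\int(e^y-k)_+\cG^a_T(0,y)\,dy$. Knowing these prices for all $k$ is thus the same as knowing $\cG^a_T(0,\cdot)$, and calibrating the model means solving
\begin{equation}\label{eq.IP}
 \cG^a_T(0,y)=\rho(y)\quad\text{for all }y\in\RR
\end{equation}
for $a$, with $T$ and $\rho$ given.

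The direct problem is well understood for short times. Constantinescu, Costanzino, Mazzucato, and Nistor \cite{CCMN} obtained explicit approximations of every order for Green's functions of uniformly parabolic operators, and these were applied to local volatility models in \cite{CCLMN}. A main use of such formulas is calibration, so one needs to know whether Equation \eqref{eq.IP} has a solution and whether it has only one.

If prices are known for all maturities, Dupire's formula \cite{Dupire} gives the volatility. The formula contains a derivative in $T$ and does not apply to \eqref{eq.IP}. The problem with one maturity was posed by Bouchouev and Isakov \cite{BI1,BI2}, who proved uniqueness under additional hypotheses, for instance that $a$ is already known on an open interval. The linearized problem on a short interval is treated in \cite{BIV}, a regularized problem in \cite{JT}, and the limit $T\to0$ in \cite{BBF}. The general uniqueness theorems for final data in \cite{Isakov} assume a monotonicity in time that the Green's function does not have. On the probabilistic side, Ekstr\"om, Hobson, Janson, and Tysk \cite{EHJT} showed that every law with finite mean is the law at time $T$ of a \emph{generalized} diffusion, in which $dx/a(x)$ is replaced by a possibly singular measure (see also \cite{Monroe,Noble}). This left open the uniqueness and the regularity of that measure. When $T$ is replaced by an independent exponential time, the solution is explicit \cite{CHO}. To our knowledge, uniqueness at a deterministic time had been neither proved nor disproved.

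Our main result is that it is false.

\begin{theorem}\label{thm.main}
Let $T>0$ and $n\ge2$. There exist distinct $a_1,\dots,a_n\in\bA$ such that
\[
 \cG^{a_1}_T(0,y)=\dots=\cG^{a_n}_T(0,y)\quad\text{for all }y\in\RR .
\]
This common function can be taken to be a finite mixture of Gaussian densities.
\end{theorem}

The proof relies on a regularity theorem, which also gives the exact range of the map $a\mapsto\cG^a_T(0,\cdot)$.

\begin{theorem}\label{thm.range}
Let $T>0$. Equation \eqref{eq.IP} has a solution $a\in\bA$ if, and only if, $\rho$ is smooth and positive, $\int\rho\,dy=\int e^y\rho\,dy=1$, and
\begin{equation}\label{eq.tails}
 \limsup_{|y|\to\infty}\frac{(\log\rho)'(y)}{y}<0,\qquad
 \sup_{y\in\RR}\frac{|(\log\rho)^{(k)}(y)|}{1+|y|}<\infty\quad(k\ge1).
\end{equation}
\end{theorem}

For such $\rho$, we show that \emph{every} generalized solution comes from a coefficient in $\bA$ (Proposition \ref{prop.reg}). Finally, uniqueness is restored in the short time regime considered in \cite{CCMN}. No part of the coefficient needs to be known in advance.

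\begin{theorem}\label{thm.short}
For every $M\ge1$, there is $T_0>0$ such that, for $0<T\le T_0$, the map $a\mapsto\cG^a_T(0,\cdot)$ is injective on
\[
 \bA_M:=\{a\in\bA:\ a\ge1/M,\ \|a\|_{C^4(\RR)}\le M\}.
\]
\end{theorem}

The coefficients in Theorem \ref{thm.main} come from several successive limits, and we do not claim that they resemble market volatilities. We also do not decide whether the Black-Scholes density has only the constant solution in all of $\bA$.

The paper is organized as follows. In Section \ref{sec.prelim}, we extend Equation \eqref{eq.IP} to measures and recall a formula for the Green's function. In Section \ref{sec.chains}, we use Dyson series to construct atomic data with many solutions. In Section \ref{sec.degree}, we show that these solutions persist when the data are perturbed. Section \ref{sec.reg} contains the regularity estimates and completes the proofs of Theorems \ref{thm.main} and \ref{thm.range}. Theorem \ref{thm.short} is proved in Section \ref{sec.short}.

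\subsection{The construction of the examples}
Let us describe the source of the non-uniqueness. The discrete form of the problem is to recover the diagonal $(v_0,v_1,\dots)$ of a tridiagonal matrix $H$ from the first column $(P_0,P_1,\dots)$ of $e^H$. The number $P_j$ is a sum over paths from site $0$ to site $j$, whose weight grows at the rate $v_i$ while they are at site $i$.

Start with two sites, and attach weakly a third one with $v_2$ very large. The paths that profit from it run there at once and return at the last moment. If they end at site $1$, they visit site $0$ once and site $1$ twice. For a suitable coupling, these paths govern the dependence of $P_1$ on $(v_0,v_1)$, but not that of $P_0$. Hence $P_1$ measures only $v_0+2v_1$. On a line $v_0+2v_1=\text{const}$, the function $P_0$ is convex and not monotone, and this gives two solutions. A fourth site serves to fix $v_2$, and placing several such blocks in a row multiplies the number of solutions.

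\section{Preliminaries}\label{sec.prelim}

It is convenient to replace $\rho$ with
\begin{equation}\label{eq.f}
 f(y):=e^{y/2}\rho(y),\qquad\varphi:=-\log f .
\end{equation}
This conjugates $L$ to $a(\pa^2-\frac14)$ and makes the problem symmetric under $y\mapsto-y$. The normalization in Theorem \ref{thm.range} becomes $\int e^{\pm y/2}f\,dy=1$, and \eqref{eq.tails} is unchanged. The letters $c$ and $C$ denote positive constants that may change from line to line.

\subsection{Speed measures}
We now allow $dx/a(x)$ to be any nonnegative Radon measure $m$, as in Krein's theory of strings \cite{KW}. Measures are given the vague topology, which is metrizable. We include proofs of the facts that we need.

Let $\cH=H^1(\RR)$, with $\langle u,v\rangle=\int(u'v'+uv/4)\,dx$. Then $u(x)=\langle u,g_x\rangle$, where $g_x(y):=e^{-|x-y|/2}$. We write $G\mu(x):=\int g_x\,d\mu$. The quadratic form $\int u^2dm$ is closed on $\cH$, and the compactly supported functions form a core. Let $K=K_m\ge0$ be the associated self-adjoint operator on $\cH$. For $t>0$, we set
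\begin{equation}\label{eq.q}
 U(t):=e^{-t/K}g_0,\qquad q(t):=K^{-1}e^{-t/K}g_0,\qquad Q(t):=g_0-U(t),
\end{equation}
where both functions of $K$ are taken to vanish at $0$. We write $q_m$ when we need to show the measure. We have $\pa_tQ=q$ and $Kq=U$, and hence
\begin{equation}\label{eq.mu}
 (\tfrac14-\pa^2)U(t)=q(t)m=:\mu_t .
\end{equation}
If $m=dx/a$ with $a\in\bA$, then $\mu_t$ solves the forward equation $\pa_t\mu=(\pa^2-\frac14)(a\mu)$ with $\mu_0=\delta_0$. Therefore $\mu_t=e^{y/2}\cG^a_t(0,y)\,dy$ in this case.

\begin{definition}
We denote by $\cM$ the set of nonnegative Radon measures whose support contains $0$. For $\mu\in\cM$, the set of generalized solutions with data $\mu$ is
\[
 \Sigma(\mu):=\{m\in\cM:\ q_m(T)\,m=\mu\}.
\]
\end{definition}

\begin{lemma}\label{lem.cont}
For each $t>0$, the elements $U(t)$ and $q(t)$ of $\cH$ depend continuously on the Radon measure $m$.
\end{lemma}

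\begin{proof}
Let $m_k\to m$, $F\in\cH$, and $u_k=(1+K_{m_k})^{-1}F$. Then
\[
 \|u_k\|^2+\int u_k^2\,dm_k=\langle F,u_k\rangle .
\]
Thus $u_k$ is bounded, and any weakly convergent subsequence converges locally uniformly. Its limit $u$ belongs to $L^2(m)$ and satisfies $\langle u,v\rangle+\int uv\,dm=\langle F,v\rangle$ for compactly supported $v$. So $u=(1+K_m)^{-1}F$. The two terms on the left of the displayed identity are lower semicontinuous, and their sum converges to the corresponding sum for $u$. Hence $u_k\to u$ in norm. This is strong resolvent convergence, and the functions of $K$ in \eqref{eq.q} are bounded and continuous.
\end{proof}

Let $m=\sum m_i\delta_{x_i}$ be a finite sum, with $m_i>0$, increasing $x_i$, and $x_0=0$. Let $\mathsf G=[g_{x_i}(x_j)]$ and $\mathsf M=\operatorname{diag}(m_i)$. In the basis $(g_{x_i})$ of its range, $K$ has the matrix $\mathsf M\mathsf G$. Hence the vector of masses of $\mu_t$ is
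\begin{equation}\label{eq.atomic}
 \exp(-t\,\mathsf G^{-1}\mathsf M^{-1})\,e_0 .
\end{equation}
The matrix $\mathsf G^{-1}$ is tridiagonal, with negative entries next to the diagonal. Away from the atoms, $q''=q/4$.

Part (ii) of the next lemma is a total positivity property of the kind studied in \cite{Karlin}.

\begin{lemma}\label{lem.pos}
Let $m\in\cM$ and $t>0$.
\begin{enumerate}[(i)]
\item We have $q>0$, $Q(t)=\int_0^tq(s)\,ds$, $U(t)=G\mu_t$, and $\int g_0\,Q(t)\,dm\le t$.
\item The function $D:=\pa_t\log Q=q/Q$ is nondecreasing in $y\ge0$ and nonincreasing in $y\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Formula \eqref{eq.atomic} gives $q\ge0$ for atomic $m$, and Lemma \ref{lem.cont} extends this to all $m$. The functions in $\ker K$ vanish at $0$, so $g_0\perp\ker K$. Thus $U(0+)=g_0$ and $Q(t)=\int_0^tq$. Since $q(\cdot,y)$ is analytic and $Q(\infty,y)=g_0(y)>0$, we have $Q>0$. Testing \eqref{eq.mu} with cutoffs of $g_x$ gives $U=G\mu_t$. It follows that $\int g_0Q(t)\,dm=\int_0^tU(s,0)\,ds\le t$.

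By the spectral theorem, $q(t,0)$ is positive and decreasing in $t$, and so is $D(t,0)$. Hence $q>0$ will follow from (ii). By Lemma \ref{lem.cont} and symmetry, it suffices to prove (ii) for atomic $m$, at the atoms $0=x_0<x_1<\cdots$. Let $Q_j$ and $D_j$ be the values at $x_j$. For $j\ge1$, we have $m_j\dot Q_j=-(\mathsf G^{-1}Q)_j$. Dividing by $m_jQ_j$ and differentiating, we get
\[
 \dot D_j=-\alpha_j(t)(D_j-D_{j-1})+\beta_j(t)(D_{j+1}-D_j),\qquad\alpha_j,\beta_j\ge0,
\]
with $\beta_j=0$ at the last atom. Also $\dot D_0\le0$. The differences $D_{j+1}-D_j$, $j\ge0$, therefore solve a linear system with nonnegative off-diagonal coefficients and a nonnegative source. They are positive for small $t$, because $Q_j$ vanishes to order exactly $j+1$ at $t=0$. So they are nonnegative for all $t$.
\end{proof}

\subsection{A uniform formula for the Green's function}\label{ssec.FK}
Let $a\in\bA$. Let $d(y)=\int_0^ya^{-1/2}dx$, let $Y$ be the inverse function of $d$, and set
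\[
 \beta(\xi):=-\tfrac14\log a(Y(\xi)),\qquad V:=\beta''+(\beta')^2+\tfrac14e^{-4\beta}.
\]
Then $Y'=e^{-2\beta}$. In the variable $\xi=d(y)$, the operator $a(\pa^2-\frac14)$ becomes $e^{-\beta}(\pa_\xi^2-V)e^{\beta}$. Let $\Gamma_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$. For $\rho=\cG^a_T(0,\cdot)$, the Feynman-Kac formula gives
\begin{equation}\label{eq.FK}
 f(Y(\xi))=e^{3\beta(\xi)-\beta(0)}\,\Gamma_T(\xi)\ \bE\exp\Big(-\int_0^TV(W_t)\,dt\Big).
\end{equation}
Here $W$ is the Brownian bridge from $0$ to $\xi$ associated with $\pa_\xi^2$. The law of $W_t-t\xi/T$ does not depend on $\xi$, so we can differentiate under the expectation. We obtain
\begin{equation}\label{eq.phi}
 \varphi(y)=\frac{d(y)^2}{4T}+\frac12\log(4\pi T)+E(y),
\end{equation}
where $E$ is bounded with all its derivatives. The bounds for $E$ and $E'$ are uniform for $a\in\bA_M$ and $T\le1$. Equation \eqref{eq.phi} implies \eqref{eq.tails}. Since $L1=Le^x=0$, the conditions in Theorem \ref{thm.range} are necessary.

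\section{Finite chains and perturbative expansions}\label{sec.chains}

For $\mathbf c=(c_0,\dots,c_{n-1})\in[0,\infty)^n$ and $v=(v_0,\dots,v_n)$, let $H$ be the matrix defined by
\[
 (Hp)_j=p_{j-1}+v_jp_j+c_jp_{j+1},\qquad0\le j\le n,
\]
where the terms containing $p_{-1}$ and $p_{n+1}$ are omitted. We study the entire map $P(v)=P^{\mathbf c}(v):=e^He_0$, with $\mathbf c$ fixed.

\begin{definition}
A smooth map from an open subset of $\RR^d$ to $\RR^d$ is called \emph{$k$-fold} if there are $k$ distinct points that have the same image and at which its differential is invertible.
\end{definition}

This property is preserved by diffeomorphisms of the target. By the inverse function theorem, it is also preserved by perturbations that are small in $C^1$ near those $k$ points.

\subsection{Attaching a site}

\begin{lemma}\label{lem.attach}
Add a site $n+1$ with $v_{n+1}=\kappa+u$ and $c_n=\kappa^{n+7/2}e^{-\kappa}$. Let $\tilde P(v,u)$ be the resulting map, and let $w:=e^{-\kappa}\kappa^{n+1}\tilde P_{n+1}$. As $\kappa\to+\infty$,
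\begin{align*}
 w&=e^u\Big(1+\frac{v_0+\dots+v_n-(n+1)u}{\kappa}\Big)+O(\kappa^{-2}),\\
 \tilde P_n&=\kappa^{3/2}w+\kappa^{1/2}w\,(v_n-u)+O(1),\\
 \tilde P_{n-1}&=P_{n-1}+c_{n-1}\kappa^{1/2}w+O(\kappa^{-1/2}),\\
 \tilde P_j&=P_j+O(\kappa^{-1/2}),\qquad j\le n-2 .
\end{align*}
The remainders are locally uniform in $(v,u)$, together with their derivatives.
\end{lemma}

\begin{proof}
We let $(v,u)$ vary in a bounded subset of $\CC^{n+2}$, so that the derivatives are controlled by Cauchy's estimates. Let $z=\kappa+u$ and $R=(z-H)^{-1}$. We expand the exponential of the new matrix in a Dyson series in $c_n$. For $c_n=0$, this matrix has norm at most $\kappa+C$. The terms of order two and higher thus contribute $O(c_n^2e^\kappa)=O(e^{-\kappa/2})$.

The term of order zero at time $t$ is $(e^{tH}e_0,\psi(t))$, where
\[
 \psi(t)=\int_0^te^{z(t-s)}(e^{sH})_{n0}\,ds=e^{zt}R_{n0}+O(1).
\]
The last component of the term of order one is $O(c_ne^\kappa)$. Its other components form the vector
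\[
 c_n\int_0^1\psi(t)\,e^{(1-t)H}e_n\,dt=c_ne^zR_{n0}\,Re_n+O(c_n).
\]
Consequently,
\[
 w=e^u\kappa^{n+1}R_{n0}+O(e^{-\kappa/2}),\qquad
 \tilde P_j=P_j+\kappa^{5/2}wR_{jn}+O(e^{-\kappa/2})
\]
for $j\le n$. The Neumann series gives
\begin{gather*}
 R_{n0}=z^{-n-1}\Big(1+z^{-1}\sum v_i+O(z^{-2})\Big),\\
 R_{nn}=z^{-1}+v_nz^{-2}+O(z^{-3}),\qquad R_{n-1,n}=c_{n-1}z^{-2}+O(z^{-3}),
\end{gather*}
and $R_{jn}=O(z^{-3})$ for $j\le n-2$. The lemma follows.
\end{proof}

\begin{proposition}\label{prop.chain}
For every $k\ge1$, there is $\mathbf c\in(0,\infty)^{4k-1}$ such that $P^{\mathbf c}$ is $2^k$-fold.
\end{proposition}

\begin{proof}
We begin with two sites and $c_0=1$. The Dyson series in the off-diagonal part of $H$ shows that
\[
 P_0(v_0,v_1)=\int_{[0,1]}e^{(1-\tau)v_0+\tau v_1}\,d\nu(\tau),
\]
where $\nu$ is a positive measure with full support. Hence $s\mapsto P_0(-2s,s)$ is strictly convex and tends to $+\infty$ at both ends. It takes any large value twice, with nonzero derivative. This means that
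\begin{equation}\label{eq.fold}
 (v_0,v_1)\mapsto\big(P_0(v_0,v_1),\ v_0+2v_1\big)
\end{equation}
is $2$-fold.

Next, we attach a third site and set $u=0$. By Lemma \ref{lem.attach}, the map $(\tilde P_0-\kappa^{1/2},\ \kappa^{-1/2}\tilde P_1-\kappa)$ converges to \eqref{eq.fold}, locally in $C^1$. We fix $\kappa$ large, which fixes $c_1$. For the resulting chain with three sites, the map
\[
 (v_0,v_1,v_2)\mapsto(\tilde P_0,\tilde P_1,v_2)
\]
is $2$-fold.

We now attach a fourth site, with a new parameter $\kappa$, and call the resulting map $\hat P$. By the same lemma,
\[
 \Big(\hat P_0,\ \ \hat P_1-c_1\kappa^{1/2}w,\ \ \frac{\hat P_2}{\kappa^{1/2}w}-\kappa+\log w,\ \ \log w\Big)
 \longrightarrow(\tilde P_0,\tilde P_1,v_2,u)
\]
locally in $C^1$. Since $w$ is a constant multiple of $\hat P_3$, the left side is the composition of $\hat P$ with a diffeomorphism of $\{\hat P_3>0\}$ onto $\RR^4$. So $\hat P$ is $2$-fold for large $\kappa$. This is the case $k=1$.

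Finally, let $P(v)$ and $P'(v')$ be the maps of two chains, the first with sites $0,\dots,n$. Place the second after the first, with $c_n=0$ and with $\kappa$ added to its diagonal. The first block of the resulting map is $P(v)$. Since $(e^{tH})_{n0}=t^n/n!+O(t^{n+1})$, the second block is
\[
 \int_0^1(e^{tH})_{n0}\,e^{(1-t)(\kappa+H')}e_0\,dt=e^\kappa\kappa^{-n-1}\big(P'(v')+O(\kappa^{-1})\big),
\]
locally uniformly for complex $(v,v')$. If $P$ is $i$-fold and $P'$ is $j$-fold, the new map is therefore $ij$-fold for large $\kappa$. It remains so for small $c_n>0$. We conclude by induction.
\end{proof}

\subsection{Atomic speed measures}
Let $\mu\in\cM$ be a finite sum of atoms. Since $q>0$, each $m\in\Sigma(\mu)$ has the same atoms as $\mu$. We say that $m$ is \emph{regular} if the differential of \eqref{eq.atomic} with respect to the masses $m_i$ is invertible for $t=T$.

\begin{corollary}\label{cor.atomic}
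For every $k$, there is a finite sum of atoms $\mu^\circ\in\cM$ such that $\Sigma(\mu^\circ)$ has at least $2^k$ regular elements.
\end{corollary}

\begin{proof}
Take $\mathbf c$ from Proposition \ref{prop.chain}. Let $B$ be the symmetric tridiagonal matrix with zero diagonal and $B_{j,j+1}=\sqrt{c_j}$, and regard $v$ as a diagonal matrix. Then $H$ is conjugate to $B+v$ by a fixed diagonal matrix, so $v\mapsto e^{B+v}e_0$ is $2^k$-fold. For $\Lambda$ large, the map $v\mapsto\exp(B+v-Bv/\Lambda)e_0$ is $2^k$-fold on $\{\max v_i<\Lambda\}$, and $A:=\Lambda-B$ is positive definite.

The inverse of such a tridiagonal matrix has the form $(A^{-1})_{ij}=\alpha_i\beta_j$ for $i\le j$, with $\alpha_i,\beta_j>0$ (see \cite{GK}). We can take $\alpha_0=\beta_0$. The numbers $x_i:=\log(\alpha_i/\beta_i)$ increase, because the principal minors of order two are positive. With $\mathsf D=\operatorname{diag}(d_i)$ and $d_i=(\alpha_i\beta_i)^{1/2}$, we have $A^{-1}=\mathsf D\mathsf G\mathsf D$. We put the mass $m_i=Td_i^2/(1-v_i/\Lambda)$ at $x_i$. Then
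\[
 \exp(-T\mathsf G^{-1}\mathsf M^{-1})e_0=e^{-\Lambda}d_0^{-1}\,\mathsf D\exp(B+v-Bv/\Lambda)e_0 ,
\]
and the result follows.
\end{proof}

\begin{remark}
The same proof applies with the Green's function of $-\pa^2$ on $(0,1)$ in place of $g_x$, and with atoms at $\alpha_i/(\alpha_i+\beta_i)$. For $k=1$, it gives two martingale birth and death chains on the same six points, with absorbing ends, that have the same starting point and the same law at time $T$. (The masses at the two ends are fixed by the total mass and the mean.)
\end{remark}

\section{Degree calculations}\label{sec.degree}

A topological argument for finite chains is the basis of the existence proof in \cite{EHJT}. Here we need to follow each solution separately. We use a fixed point equation that makes sense for atomic and for smooth data alike. The data will belong to the convex set
\[
 \cD:=\{\mu\in\cM:\ G\mu(x)<g_0(x)\text{ for all }x\in\RR\}.
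\]
By Lemma \ref{lem.pos}, $\mu\in\cD$ whenever $\Sigma(\mu)\ne\emptyset$. Letting $x\to\pm\infty$, we see that $\int e^{\pm y/2}d\mu\le1$ for $\mu\in\cD$. If $f>0$ and $\int e^{\pm y/2}f\,dy=1$, then
\begin{equation}\label{eq.Q}
 g_0(y)-Gf(y)=\int_y^\infty2\sinh\Big(\frac{x-y}2\Big)f(x)\,dx,\qquad y\ge0,
\end{equation}
and similarly for $y\le0$. Thus $f\,dy\in\cD$.

\begin{lemma}\label{lem.compact}
Let $\mu_k\to\mu$ in $\cD$ and $m_k\in\Sigma(\mu_k)$. Then a subsequence of $m_k$ converges to an element of $\Sigma(\mu)$.
\end{lemma}

\begin{proof}
The moment bounds give $G\mu_k\to G\mu$ locally uniformly. The functions $Q_k(T)=g_0-G\mu_k$ are therefore bounded below by a positive constant on each compact set. Since $\int g_0Q_k(T)\,dm_k\le T$, a subsequence of $m_k$ converges to a Radon measure $m$. Lemma \ref{lem.cont} gives $q_m(T)m=\mu$, and this forces $m\in\cM$.
\end{proof}

\begin{proposition}\label{prop.degree}
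Let $\mu^\circ\in\cD$ be a finite sum of atoms, and let $\cN$ be a convex neighborhood of $\mu^\circ$ that is open in $\cD$. Let $\cO\subset\cM$ be open. Assume that $\Sigma(\mu^\circ)\cap\cO$ consists of one regular element, and that $\Sigma(\mu)\cap\pa\cO=\emptyset$ for all $\mu\in\cN$. Then $\Sigma(\mu)\cap\cO\neq\emptyset$ for all $\mu\in\cN$.
\end{proposition}

\begin{proof}
Assume first that $\mu$ and $\mu^\circ$ are supported in a compact interval $I$. Let $\mu^s=(1-s)\mu^\circ+s\mu$ for $0\le s\le1$, and define
\[
 \Psi_s:C(I)\to C(I),\qquad\Psi_s(z):=\log q_{m}(T)\big|_I,\quad m=e^{-z}\mu^s .
\]
The fixed points of $\Psi_s$ correspond bijectively to the elements of $\Sigma(\mu^s)$. For $z$ in a bounded set, the measures $e^{-z}\mu^s$ lie in a compact subset of $\cM$. By Lemmas \ref{lem.cont} and \ref{lem.pos}, $\Psi$ is thus continuous in $(s,z)$ and maps bounded sets to relatively compact sets. By Lemma \ref{lem.compact}, the set of all fixed points $(s,z)$ is compact. None of them lies on the boundary of the open set $\Omega=\{(s,z):e^{-z}\mu^s\in\cO\}$. The Leray-Schauder degree of $1-\Psi_s$ on the slice $\Omega_s$, intersected with a large ball, is therefore independent of $s$ (see \cite{Deimling}).

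The map $\Psi_0$ is a smooth function of the values of $z$ at the atoms $x_i$, and
\[
 (\Psi_0(z)-z)(x_i)=\log\big(q_m(T,x_i)\,m_i/\mu^\circ(\{x_i\})\big).
\]
At the only fixed point in $\Omega_0$, regularity implies that an element $\zeta$ of the kernel of $1-\Psi_0'$ vanishes at the atoms. Then $\zeta=\Psi_0'\zeta=0$. So the degree is $\pm1$, and $\Psi_1$ has a fixed point in $\Omega_1$.

For general $\mu\in\cN$, the restriction of $\mu$ to $[-R,R]$ belongs to $\cN$ for large $R$. Lemma \ref{lem.compact} then gives an element of $\Sigma(\mu)$ in $\overline\cO$, and hence in $\cO$.
\end{proof}

\begin{corollary}\label{cor.degree}
\begin{enumerate}[(i)]
\item $\Sigma(\mu)\ne\emptyset$ for every $\mu\in\cD$.
\item If $\mu^\circ$ is as in Corollary \ref{cor.atomic}, then $\Sigma(\mu)$ has at least $2^k$ elements for all $\mu\in\cD$ close to $\mu^\circ$.
\end{enumerate}
\end{corollary}

\begin{proof}
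For (i), take $\mu^\circ=e^{-1}\delta_0$, $\cN=\cD$, and $\cO=\cM$. By \eqref{eq.atomic}, the equation for $m=m_0\delta_0$ is $e^{-T/m_0}=e^{-1}$. Its only solution is regular.

For (ii), note that regular solutions are isolated in $\Sigma(\mu^\circ)$. Choose disjoint open neighborhoods $\cO_i$ of $2^k$ of them, such that $\overline{\cO_i}$ contains no other solution. By Lemma \ref{lem.compact}, $\Sigma(\mu)$ avoids every $\pa\cO_i$ for $\mu$ in a small convex neighborhood of $\mu^\circ$. We then apply Proposition \ref{prop.degree} to each $\cO_i$.
\end{proof}

\section{Regularity estimates}\label{sec.reg}

In this section we prove the following result.

\begin{proposition}\label{prop.reg}
Let $\rho$ satisfy the conditions of Theorem \ref{thm.range}. Then every $m\in\Sigma(f\,dy)$ is of the form $dy/a$ with $a\in\bA$.
\end{proposition}

We fix such an $m$. Then $m=dy/a$, where $a:=q(T)/f$ is continuous and positive. The continuous functions $q_i=\pa_t^iq(T)$ satisfy $Kq_{i+1}=-q_i$, that is,
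\[
 q_i''=\tfrac14q_i+q_{i+1}f/q_0,\qquad i\ge0 .
\]
If all the $q_i$ are of class $C^j$, they are thus all of class $C^{j+2}$. Hence $a$ is smooth. This step uses only that $\rho$ is smooth and positive.

It remains to estimate $a$ at infinity. By symmetry, we consider only $y\to+\infty$. By \eqref{eq.Q}, we have
\begin{equation}\label{eq.aD}
 a(y)=D(T,y)\,\omega(y),
\end{equation}
where
\[
 \omega(y):=\frac{Q(T,y)}{f(y)}=\int_0^\infty2\sinh(u/2)\,e^{\varphi(y)-\varphi(y+u)}du .
\]
By \eqref{eq.tails}, the difference $\varphi(y+u)-\varphi(y)$ is comparable to $u(y+u)$, and its derivatives in $y$ are $O(u(y+u))$. Let $h:=-\pa_y\log Q$, so that $h(T,\cdot)=\varphi'-\omega'/\omega$. For large $y$, we obtain
\begin{equation}\label{eq.data}
\begin{gathered}
 \omega\ge cy^{-2},\qquad\omega^{(k)}=O(y^{-2})\quad(k\ge0),\\
 cy\le h(T,y)\le Cy,\qquad e^{-Cy^2}\le Q(T,y)\le e^{-cy^2}.
\end{gathered}
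\end{equation}
We shall use the Laplace transform
\[
 R_\lambda:=\int_0^\infty e^{-\lambda t}q(t)\,dt=(1+\lambda K)^{-1}g_0,\qquad\operatorname{Re}\lambda>0 .
\]
It is the Green's function of $\frac14+\lambda/a-\pa^2$ with pole at $0$.

\subsection{Rough estimates}

\begin{lemma}\label{lem.lower}
We have $\inf a>0$.
\end{lemma}

\begin{proof}
Lemma \ref{lem.pos}(ii), \eqref{eq.aD}, and \eqref{eq.data} give $a\le Ca(y)$ on $[y/2,y]$. Let $\lambda=y^2$ and $k^2=\lambda/(Ca(y))$. On $(0,\infty)$, the function $R_\lambda$ is positive, convex, decreasing, and at most $1$. It satisfies $R_\lambda''\ge k^2R_\lambda$ on $[y/2,y]$, so $R_\lambda(y)\cosh(ky/2)\le1$. Hence
\[
 e^{-Cy^2}\le Q(T,y)\le e^{\lambda T}R_\lambda(y)\le2\exp\big(Ty^2-cy^2a(y)^{-1/2}\big).
\]
This bounds $a(y)$ from below.
\end{proof}

By the maximum principle, we now have
\begin{equation}\label{eq.Rlower}
 R_\lambda(y)\ge(2k)^{-1}e^{-k|y|},\qquad k^2=\tfrac14+\lambda/\inf a,\quad\lambda>0 .
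\end{equation}

\subsection{Precise estimates}
No upper bound for $a$ is known at this point. We obtain one from a saddle point argument that uses only Lemma \ref{lem.lower} and the data.

\begin{lemma}\label{lem.saddle}
For every $i\ge0$, we have $\pa_t^iD(T,y)=O(y^2)$ and $\pa_t^ih(T,y)=O(y)$.
\end{lemma}

\begin{proof}
We first factor $R_\lambda(y)$. Let $S_\lambda$ solve $S''=(\frac14+\lambda/a)S$ with $S(0)=0$ and $S'(0)=1$. Set
\[
 F_0(\lambda)=R_\lambda(0),\qquad F_1(\lambda)=\frac{S_\lambda(y)R_\lambda(y)}{R_\lambda(0)},\qquad F_2(\lambda)=-\frac{R_\lambda(y)}{R'_\lambda(y)} .
\]
These are diagonal values of Green's functions of $\frac14+\lambda/a-\pa^2$: on $\RR$ at $0$, on $(0,\infty)$ with the Dirichlet condition at the point $y$, and on $(y,\infty)$ with the Neumann condition at the point $y$. By the spectral theorem, each has the form $\int_{[0,\infty)}(1+\lambda k)^{-1}d\nu(k)$ for a nonzero measure $\nu\ge0$. For fixed $\lambda$ with $\operatorname{Re}\lambda>0$, the values of the integrand lie in one quadrant. Therefore
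\begin{equation}\label{eq.St}
 F_j(\lambda)\neq0,\qquad|\lambda F_j'(\lambda)/F_j(\lambda)|\le\sqrt2 .
\end{equation}
The function $\lambda\mapsto S_\lambda(y)$ is entire of order at most $1/2$. Hence $S_\lambda(y)=S_0(y)\prod_{j\ge1}(1+\lambda/\lambda_j)$, where the $\lambda_j$ are the Dirichlet eigenvalues of $a(\frac14-\pa^2)$ on $(0,y)$. Let
\[
 N=y^2,\qquad\nu_j=\lambda_j/N,\qquad\Theta(s)=N^{-1}\sum_j\log(1+s/\nu_j).
\]
Then
\begin{equation}\label{eq.factor}
 R_{Ns}(y)=S_0(y)^{-1}F_0(Ns)F_1(Ns)\,e^{-N\Theta(s)} .
\end{equation}
Lemma \ref{lem.lower} and the min-max principle give $\nu_j\ge cj^2/N^2$. So $\Theta'(s)\le Cs^{-1/2}$, and each derivative of $\Theta$ is bounded, uniformly in $y$, on each half plane $\operatorname{Re}s\ge c$. We fix $s_1$, independent of $y$, such that $\Theta'(s_1)\le T/2$.

We next locate the saddle point. We claim that, if $s_0\in(0,s_1/2)$ is small, then $\Theta'(s_0)>T$ for all large $y$. If this fails for some $y$, the convexity of $\Theta'$ gives $\Theta'(2s_0)\le T(1-s_0/(2s_1))$. Let $\lambda=2Ns_0$. By \eqref{eq.St} and \eqref{eq.factor}, the probability measure $e^{-\lambda t}q(t,y)\,dt/R_\lambda(y)$ has mean at most $\Theta'(2s_0)+3/\lambda$. For large $y$, Markov's inequality shows that it gives mass at least $s_0/(4s_1)$ to $[0,T]$. By \eqref{eq.Rlower},
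\[
 Q(T,y)\ge\frac{s_0}{4s_1}R_\lambda(y)\ge\exp\big(-C\sqrt{s_0}\,y^2-O(y)\big).
\]
For small $s_0$, this contradicts \eqref{eq.data}, and the claim follows.

Thus $\Theta'(s_*)=T$ for some $s_*\in[s_0,s_1]$. In the sum $T=N^{-1}\sum(s_*+\nu_j)^{-1}$, the terms with $j>C_1N$ contribute at most $T/3$ if $C_1$ is large. So do the terms with $j\le C_1N$ and $\nu_j>3C_1/T$. Hence at least $s_0TN/3$ of the $\nu_j$ are bounded by $3C_1/T$. For $s$ near $s_*$ and $\tau\in\RR$, it follows that
\begin{equation}\label{eq.decay}
 \Theta''(s)\le-c,\qquad\big|e^{-N(\Theta(s+\mathrm i\tau)-\Theta(s))}\big|\le(1+c\tau^2)^{-cN}.
\end{equation}

We now invert the Laplace transform $R_\lambda/\lambda$ of $Q$ on the line $\operatorname{Re}\lambda=Ns$, at the time $t=\Theta'(s)$. This gives
\[
 Q(t,y)=e^{N(st-\Theta(s))}J_{\alpha_0}(s),\qquad-\pa_yQ(t,y)=e^{N(st-\Theta(s))}J_{\alpha_1}(s),
\]
where
\begin{gather*}
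 J_\alpha(s)=\int_\RR e^{N\psi(s,\tau)}\alpha(s+\mathrm i\tau)\,d\tau,\qquad
 \psi=\Theta(s)+\mathrm i\tau\Theta'(s)-\Theta(s+\mathrm i\tau),\\
 \alpha_0(\zeta)=\frac{F_0(N\zeta)F_1(N\zeta)}{2\pi\zeta S_0(y)},\qquad\alpha_1(\zeta)=\frac{\alpha_0(\zeta)}{F_2(N\zeta)} .
\end{gather*}
Let $\alpha$ be $\alpha_0$ or $\alpha_1$. By \eqref{eq.St} and Cauchy's estimates,
\[
 |\alpha^{(k)}(s_*+\mathrm i\tau)|\le C_k\,\alpha(s_*)(1+|\tau|)^C .
\]
By Taylor's formula, $\pa_s^k\psi=O(\tau^2)$ and $\psi=\Theta''(s)\tau^2/2+O(|\tau|^3)$. Using \eqref{eq.decay} and rescaling $\tau$ by $N^{-1/2}$, we get
\[
 J_\alpha(s_*)=\alpha(s_*)\Big(\frac{2\pi}{N|\Theta''(s_*)|}\Big)^{1/2}(1+o(1)),\qquad
 J_\alpha^{(k)}(s_*)=O\big(J_\alpha(s_*)\big).
\]
By \eqref{eq.decay} again, $s$ is a smooth function of $t$, and its derivatives at $t=T$ are bounded uniformly in $y$. Finally,
\[
 D=Ns+\pa_t\log J_{\alpha_0},\qquad h=J_{\alpha_1}/J_{\alpha_0}.
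\]
Hence $\pa_t^iD(T,y)=O(N)$ and $\pa_t^ih(T,y)=O(h(T,y))$. The last quantity is $O(y)$ by \eqref{eq.data}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.reg}]
Let $D_i=\pa_t^iD(T,\cdot)$ and $h_i=\pa_t^ih(T,\cdot)$. By \eqref{eq.aD} and Lemma \ref{lem.saddle}, $a$ is bounded. For $y>0$, we have $\pa_tQ=a(Q''-Q/4)$, and so
\begin{equation}\label{eq.Ric}
 \pa_yD=-\pa_th,\qquad\pa_yh=h^2-\tfrac14-D/a .
\end{equation}
Assume that $h_i^{(j)}=O(y)$ for all $i$ and all $j\le k$. This holds for $k=0$. The first equation gives $D_i^{(j)}=O(y^2)$ for $j\le k+1$. By \eqref{eq.aD} and \eqref{eq.data}, the derivatives of $a$ and of $1/a$ of order at most $k+1$ are then bounded.

We show by induction on $i$ that $u:=h_i^{(k+1)}$ is $O(y)$. Applying $\pa_t^i\pa_y^k$ to the second equation in \eqref{eq.Ric} gives $u=O(y^2)$. Applying $\pa_t^i\pa_y^{k+1}$ gives $u'=2h_0u+O(y^2)$. Since $h_0\ge cy$, we can integrate from infinity:
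\[
 |u(y)|\le C\int_y^\infty x^2e^{-c(x^2-y^2)}dx\le Cy .
\]
Our assumption therefore holds for every $k$, and $a\in\bA$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.range}]
Necessity was shown in Subsection \ref{ssec.FK}. Conversely, $f\,dy\in\cD$ by \eqref{eq.Q}. Corollary \ref{cor.degree}(i) gives a generalized solution, and Proposition \ref{prop.reg} shows that it comes from some $a\in\bA$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Take $\mu^\circ$ from Corollary \ref{cor.atomic}, with $2^k\ge n$. Since $\mu^\circ\in\cD$ has compact support, both integrals $\int e^{\pm y/2}d\mu^\circ$ are less than $1$. For large $R$, there are thus positive numbers $\theta_\pm$ such that $\nu=\mu^\circ+\theta_+\delta_R+\theta_-\delta_{-R}$ satisfies $\int e^{\pm y/2}d\nu=1$. Let
\[
 f=e^{-\epsilon/4}\,\Gamma_\epsilon*\nu,\qquad\rho=e^{-y/2}f .
\]
Then $\int e^{\pm y/2}f\,dy=1$, and $\rho$ is a finite mixture of Gaussian densities with the same variance. The function $\log f+y^2/(4\epsilon)$ is the logarithm of a finite positive combination of exponentials, so its derivatives are bounded. Hence $\rho$ satisfies \eqref{eq.tails}.

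As $R\to\infty$ and $\epsilon\to0$, the measure $f\,dy\in\cD$ converges vaguely to $\mu^\circ$. By Corollary \ref{cor.degree}(ii), we can choose $R$ and $\epsilon$ so that $\Sigma(f\,dy)$ has $n$ distinct elements. By Proposition \ref{prop.reg}, they are of the form $dy/a_i$ with $a_i\in\bA$. Each $a_i$ solves \eqref{eq.IP}.
\end{proof}

\section{Short time estimates}\label{sec.short}

In this last section we prove Theorem \ref{thm.short}. After a dilation, it reduces to the problem linearized at a constant coefficient, which we treat first.

Given $\xi$, we write $r=|x|+|x-\xi|$, and we denote by $I_\xi$ the segment joining $0$ to $\xi$. The expected occupation density of the Brownian bridge $W$ from $0$ to $\xi$ is
\begin{equation}\label{eq.ell}
 \ell_\xi(x)=\int_0^T\frac{\Gamma_t(x)\Gamma_{T-t}(x-\xi)}{\Gamma_T(\xi)}\,dt=\frac1{2\Gamma_T(\xi)}\int_r^\infty\Gamma_T(s)\,ds ,
\end{equation}
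as one sees by taking the Laplace transform of the convolution. Therefore
\begin{equation}\label{eq.nu}
 \ell_\xi''=\nu_\xi-\delta_0-\delta_\xi,\qquad
 \nu_\xi:=\mathbf 1_{\RR\setminus I_\xi}\,\frac rT\,e^{-(r^2-\xi^2)/4T}\,dx .
\end{equation}
For $\xi\ge0$, the measure $\nu_\xi$ is the sum of the laws of $\xi+Z$ and $-Z$, where $\operatorname{Prob}(Z>u)=e^{-(u\xi+u^2)/T}$ for $u\ge0$.

\subsection{The linearized problem}

\begin{lemma}\label{lem.linear}
Let $b$ be bounded and continuous on $\RR$, and assume that
\begin{equation}\label{eq.lin}
 4b(\xi)=\int_\RR r\,e^{-(r^2-\xi^2)/4}\,b(x)\,dx\quad\text{for all }\xi .
\end{equation}
Then $b=0$.
\end{lemma}

\begin{proof}
Take $T=1$ and $\Gamma=\Gamma_1$. For any bounded continuous $b$, let $u(\xi)=\Gamma(\xi)\int\ell_\xi b\,dx$. Differentiating \eqref{eq.ell} in $\xi$ gives
\[
 u''=-b\,\Gamma+\frac14\int r\,\Gamma(r)\,b(x)\,dx .
\]
Since $\Gamma''(s)=(s^2/4-1/2)\Gamma(s)$ and $r\Gamma(r)=2\int_r^\infty\Gamma''$, this can be written as
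\begin{equation}\label{eq.Markov}
 u''-(\xi^2/4-1/2)\,u=\Gamma(\xi)\Big(\int\Pi(\xi,x)b(x)\,dx-b(\xi)\Big),
\end{equation}
where
\[
 \Pi(\xi,x):=\frac18\int_r^\infty(s^2-\xi^2)\,e^{-(s^2-\xi^2)/4}ds .
\]
We have $\Pi>0$, because $r\ge|\xi|$. For $b=1$, we have $u=\Gamma$, and hence $\int\Pi(\xi,x)\,dx=1$. Moreover, $\Pi(\xi,\cdot)$ is symmetric about $\xi/2$ and is bounded by $Ce^{-c\operatorname{dist}(x,I_\xi)^2}$. It follows that
\[
 \int|x|\,\Pi(\xi,x)\,dx\le|\xi|/2+C .
\]

Now let $b$ satisfy \eqref{eq.lin}. Then $u''=0$ and $|u|\le\|b\|_\infty\Gamma$, so $u=0$. By \eqref{eq.Markov}, $b(\xi)=\int\Pi(\xi,x)b(x)\,dx$. At a maximum point $\xi$ of $b-\epsilon|\cdot|$, we get $|\xi|\le\int|x|\Pi(\xi,x)\,dx$, and hence $|\xi|\le2C$. Letting $\epsilon\to0$, we see that $b$ attains its supremum. Since $\Pi>0$, $b$ is constant. Then $0=u=b\,\Gamma$.
\end{proof}

\subsection{Dilations and the proof of Theorem \ref{thm.short}}
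Let $a_1,a_2\in\bA_M$ give the same $\rho$ at a time $T\le1$. We use the notation of Subsection \ref{ssec.FK}, with indices $1$ and $2$. We set
\[
 b=\beta_1-\beta_2,\qquad p=\int_0^1e^{-2(\beta_2+\theta b)}d\theta,
\]
so that $Y_1'-Y_2'=-2pb$. The function $p$ is Lipschitz, bounded, and bounded below. All estimates below are uniform in $\xi$ and in $a_1,a_2\in\bA_M$.

\begin{lemma}\label{lem.diff}
As $T\to0$, we have
\begin{equation}\label{eq.diff}
 4b(\xi)-\int b\,d\nu_\xi=\frac{\chi(\xi)}{p(\xi)}\int_0^\xi p\,b\,dx+O(\sqrt T)\,\|b\|_\infty ,
\end{equation}
where $\chi(\xi)=(1+o(1))\,\xi/T+O(1)$.
\end{lemma}

\begin{proof}
We take logarithms in \eqref{eq.FK} and subtract:
\begin{multline}\label{eq.sub}
 3b(\xi)-b(0)-\int_0^1\!\!\int_0^T\bE^\theta\big[(V_1-V_2)(W_t)\big]dt\,d\theta\\
 =\varphi(Y_2(\xi))-\varphi(Y_1(\xi)).
\end{multline}
Here $\bE^\theta$ is the expectation for the bridge with the normalized Feynman-Kac weight of $\theta V_1+(1-\theta)V_2$.

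Let $n_t$ be the Gaussian density with mean $t\xi/T$ and variance $\sigma_t^2=2t(T-t)/T$. Under $\bE^\theta$, the density of $W_t$ is $n_t\Phi_t$, where $\Phi_t(x)$ is the conditional expectation of the normalized weight given $W_t=x$. Changing $x$ shifts the conditioned path by a multiple of a function with values in $[0,1]$. So $\Phi_t'$ and $\Phi_t''$ are $O(T)$. Since $\int n_t\Phi_t=1$, we also have $|\Phi_t(x)-1|\le CT(|x-t\xi/T|+\sigma_t)$. Hence
\[
 \|(n_t\Phi_t-n_t)''\|_{L^1}\le CT/\sigma_t,\qquad\|(n_t\Phi_t)'\|_{L^1}\le C/\sigma_t .
\]
We have $\int_0^T\sigma_t^{-1}dt=O(\sqrt T)$ and
\[
 V_1-V_2=b''+\big((\beta_1'+\beta_2')b\big)'+O(\|b\|_\infty).
\]
Integrating by parts, we find that the double integral in \eqref{eq.sub} equals $\int\ell_\xi b''dx+O(\sqrt T)\|b\|_\infty$. By \eqref{eq.nu}, the left sides of \eqref{eq.sub} and \eqref{eq.diff} agree up to this error.

The right side of \eqref{eq.sub} is $2\varphi'(y)\int_0^\xi pb\,dx$ for some $y$ between $Y_1(\xi)$ and $Y_2(\xi)$. Equation \eqref{eq.phi} holds for both coefficients, so $|d_1^2-d_2^2|\le CT$. As $d_1$ and $d_2$ have the same sign, $d_1-d_2$ and $Y_1-Y_2$ are $O(\sqrt T)$. The $Y_i''$ are bounded, so interpolation gives $Y_1'-Y_2'=O(T^{1/4})$. Consequently, $d_1(y)=(1+o(1))\xi$ and $d_1'(y)=(1+o(1))/p(\xi)$. We conclude using $2\varphi'=d_1d_1'/T+O(1)$, which follows from \eqref{eq.phi}.
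\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.short}]
Suppose that there are pairs $a_1\ne a_2$ as above for a sequence $T\to0$. Since $\beta$ determines $a$, we have $b\ne0$. We divide \eqref{eq.diff} by $\|b\|_\infty$ and still write $b$ for $b/\|b\|_\infty$. Choose $\xi_T$ with $|b(\xi_T)|\ge1/2$. By symmetry, we may assume $\xi_T\ge0$. We pass to subsequences when needed.

Assume first that $\xi_T/\sqrt T$ is bounded. The functions $b(\sqrt T\,\cdot)$ converge weak-$*$ in $L^\infty$ to a function $\bar b$. After the dilation $\xi=\sqrt T\eta$, the integral on the left of \eqref{eq.diff} converges locally uniformly in $\eta$. The right side converges locally uniformly to $\eta\int_0^\eta\bar b$. Thus $b(\sqrt T\,\cdot)\to\bar b$ locally uniformly, and $\bar b$ is continuous and nonzero. Since $r=|\eta|$ on $I_\eta$, the limit of \eqref{eq.diff} is \eqref{eq.lin}. This contradicts Lemma \ref{lem.linear}.

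Assume now that $\xi_T/\sqrt T\to\infty$. We dilate about $\xi_T$, setting $\xi=\xi_T+\epsilon\eta$ with $\epsilon=T/\xi_T$. Let $\bar b$ be a weak-$*$ limit of $b(\xi_T+\epsilon\,\cdot)$. Locally uniformly in $\eta$, we have $\epsilon\chi\to1$, and the density of $Z/\epsilon$ converges to $e^{-u}$ in $L^1(0,\infty)$. In particular, $\bE\,b(-Z)$ tends to a constant that does not depend on $\eta$. Equation \eqref{eq.diff} at $\eta=0$ shows that $\epsilon^{-1}\int_0^{\xi_T}pb\,dx$ is bounded. As before, the convergence to $\bar b$ is then locally uniform, $|\bar b(0)|\ge1/2$, and
\[
 4\bar b(\eta)-\int_0^\infty e^{-u}\,\bar b(\eta+u)\,du=\int_0^\eta\bar b+\text{const},\qquad\eta\in\RR .
\]
Applying $\pa_\eta(1-\pa_\eta)$ gives $(2\pa_\eta-1)^2\bar b=0$. The only bounded solution on $\RR$ is $\bar b=0$, which is again a contradiction.
\end{proof}

\end{document}
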